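\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\F{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\PG{\mathrm{PG}}
\def\C{\mathcal{C}}
\def\la{\langle}
\def\ra{\rangle}

\title{Linear sets, their defining subspaces, and rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of $\Fq$-subspaces of $V(k,q^n)$ that define the same linear set, for every $q$, $n$, $k$ and every rank. Once the maximum field of linearity is taken into account, two such subspaces differ by a scalar and a sequence of explicit switches of three types. This gives the exact converse to the correspondence of Sheekey and Van de Voorde between rank-metric codes and projected subgeometries. It also shows, for all $q$, that a linear set without points of weight one is linear over a larger field, and that a scattered linear set spanning at least a plane determines its subspace up to a scalar.
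\end{abstract}

{\bf Keywords:} linear set, rank-metric code, field of linearity, weight distribution, principal minors

\section{Introduction}

A linear set is a set of points, but it is nearly always studied through a subspace that defines it, and this subspace is not unique. The ambiguity matters for rank-metric codes. Sheekey and Van de Voorde \cite{SV} attach to a $k$-dimensional $\F_{q^n}$-linear code $\C$ a subspace $U_\C$ of $V(k,q^n)$, and their main theorem identifies its linear set with a projected subgeometry:
\[
L(U_\C)\cong\Sigma/\Omega(\C)^\perp .
\]
They note that inequivalent codes can give the same linear set, with examples known only for $k=2$.

The question of when $L(U)=L(W)$ has been answered in special cases. For rank $n$ on a line it was studied in \cite{CZ,CMPo} and settled by Pepe \cite{Pe}, who also obtained partial results for rank $(k-1)n$ with $k>2$ and left that case open. For $h$-scattered linear sets with $h\geq2$, equivalence of the linear sets reduces to equivalence of the subspaces \cite{CMPZ}. Subspaces of different dimensions can also define the same set, see \cite{JV}. Csajb\'ok, Marino and Pepe \cite{CMPe} proved that a linear set without points of weight one is linear over a larger field, provided that $n\leq q$ or that $n$ divides the rank.

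Here we answer the question with no restriction on $q$, $n$, $k$ or the rank. Theorem \ref{thmA} reduces it to the maximum field of linearity, and removes the hypothesis $n\leq q$ from \cite{CMPe}. Theorem \ref{thmB} shows that the remaining ambiguity is generated by scalars and three kinds of switch. Two of these extend the constructions of \cite{CZ,CMPo,Pe}. The third exchanges $\F_{q^a}\times\F_{q^b}$ and $\F_{q^b}\times\F_{q^a}$ for coprime $a,b$.

In Section \ref{sec:var} we show that a linear set determines a certain algebraic variety, even for $q=2$. In computer vision this is called a multiview variety, and recovering the subspace from it is understood for generic subspaces \cite{HS,IMU}. Ours need not be generic, and we recover them in Section \ref{sec:class} using matroid connectivity and principal minors. The use of principal minors for linear sets comes from \cite{Pe}, and the decomposition along a minimal cut from \cite{CGGR}. Section \ref{sec:codes} returns to codes.

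\section{Preliminaries}

\subsection{Linear sets}

Throughout, $K=\F_{q^n}$ and $V=V(k,q^n)$. A nonzero $\Fq$-subspace $U$ of $V$ defines the {\it linear set} $L(U)=\{Ku:0\neq u\in U\}$ of {\it rank} $\dim_{\Fq}U$. The {\it weight} of a $K$-subspace $P$ is $\dim_{\Fq}(U\cap P)$, and $L(U)$ is {\it scattered} if all its points have weight one. The {\it maximum field of linearity} of $L(U)$ is the largest field $\F_{q^d}\subseteq K$ such that $L(U)=L(W)$ for some $\F_{q^d}$-subspace $W$. We always assume that $U$ spans $V$ over $K$.

\subsection{The variety of a subspace}

We use the cyclic representation of \cite{Lu}. Let $\Bbbk\supseteq K$ be an algebraically closed field, which we enlarge when generic elements are needed, and let $G=\Z/n\Z$. Then $V\otimes_{\Fq}\Bbbk=\bigoplus_{i\in G}V_i$, where $\lambda\in K$ acts on $V_i$ as the scalar $\lambda^{q^i}$. The map $\sigma$ that fixes $V$ and raises elements of $\Bbbk$ to the $q$-th power sends $V_i$ to $V_{i+1}$. For $I\subseteq G$ put $V_I=\bigoplus_{i\in I}V_i$, and write $y_I$ for the projection of a vector $y$ to $V_I$. For a tuple of scalars $t$ put $ty=(t_iy_i)_i$.

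Let $E$ be a subspace of $V_G$ projecting onto every $V_i$. We write $E_I$ for its projection to $V_I$, $E^I$ for $E\cap V_I$, and $E^\circ$ for its annihilator. The same notation is used in the dual space. The {\it variety} $X=X(E)$ is the closure of the image of
\[
E\dashrightarrow\prod_{i\in G}\PG(V_i),\qquad y\mapsto(\la y_i\ra)_i ,
\]
and $X_I=X(E_I)$. Let $e$ be the generic vector of $E$, with coordinates in the function field $\K=\Bbbk(E)$. Extending scalars to $\K$ without change of notation, put
\[
\Lambda=\{t\in\K^G:te\in E\},\qquad R=\{\beta\in E^\circ:\beta_i(e_i)=0\text{ for all }i\}.
\]
We call $w=\dim\Lambda$ the {\it generic weight} of $E$, and the elements of $R$ {\it relations}. The space $\Lambda e$ is both the closure of the generic fibre of the map above and the kernel of its differential. Hence $R$ is the conormal space of $X$ at its generic point. Also, the map $\alpha\mapsto(\alpha_i(e_i))_i$ on $E^\circ$ has kernel $R$ and image the annihilator of $\Lambda$. Thus
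\begin{equation}\label{dims}
\dim X=\dim E-w,\qquad \mathrm{codim}\,X=\dim R,\qquad \dim E^\circ=\dim R+n-w.
\end{equation}
If $w=1$, then $\PG(E)\dashrightarrow X$ is birational. The relations of $E_I$ form the space $R^I$. We call $I$ {\it connected} if there is no partition $I=I_1\cup I_2$ into nonempty sets with $R^I=R^{I_1}\oplus R^{I_2}$. The following is a form of Lov\'asz's theorem on generic hyperplane sections \cite{Lov}. It holds for any finite index set.

\begin{lemma}\label{conn}
If $I$ is connected, then $E_I$ has generic weight one. The finest partition of $G$ with $R=\bigoplus_QR^Q$ has connected parts $Q$, and $X=\prod_QX_Q$.
\end{lemma}

\begin{proof}
For the first claim we may take $I=G$. Let $\beta\in R$, $t\in\Lambda$, and let $\partial$ be the derivative along a constant vector $y\in E$. Then $\partial\beta\in E^\circ$ and
\begin{equation}\label{der}
(\partial\beta_i)(e_i)=-\beta_i(y_i).
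\end{equation}
So $0=(\partial\beta)(te)=-\sum t_i\beta_i(y_i)$, which shows that $t\beta\in R$. Therefore $R$ splits along the level sets of $t$, and all $t_i$ are equal. For the last claim, $X\subseteq\prod X_Q$, and both are irreducible of codimension $\dim R$.
\end{proof}

For an $\Fq$-subspace $U$ we take $E=U\otimes\Bbbk$ and write $X(U)$. We extend $\sigma$ to $\K$ so that it fixes $e$. It permutes all the objects above by translation in $G$. In particular, the parts $Q$ are the cosets of $d\Z/n\Z$ for some divisor $d=d(U)$ of $n$. Put $\widehat U=\F_{q^d}U$.

\begin{lemma}\label{hat}
The variety $X=X(U)$ determines $L(U)$ and $d$. We have $\dim_{\Fq}\widehat U=\dim X+d$, so $U$ has codimension $d-w$ in $\widehat U$. Every $\Fq$-subspace of $\widehat U$ of codimension less than $d$ has variety $X$.
\end{lemma}

\begin{proof}
Every $x\in X$ satisfies the closed condition $E\cap\bigoplus x_i\neq0$. Since $Kv\otimes\Bbbk=\bigoplus\la v_i\ra$, a point $Kv$ lies in $L(U)$ if and only if $(\la v_i\ra)_i\in X$. The conormal space determines $d$. Next, $\widehat U\otimes\Bbbk=\bigoplus E_Q$, so Lemma \ref{conn} gives $X(\widehat U)=X$ and the dimension formula.

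Let $U_1$ have codimension less than $d$ in $\widehat U$, and let $y$ be generic in $\bigoplus E_Q$. The space of $(t_Q)$ with $\sum t_Qy_Q\in U_1\otimes\Bbbk$ is nonzero and $\sigma$-stable. So no coordinate vanishes identically on it, and it contains a tuple without zero entries. Hence $X(U_1)$ contains the generic point of $X$.
\end{proof}

\subsection{Matroids and principal minors}

Our matroid terminology follows \cite{Ox}. A cocircuit is {\it non-separating} if its deletion leaves a connected matroid. A {\it cut} of a square matrix $C$ is a set $I$ of indices with $|I|,|I^c|\geq2$ for which $C[I,I^c]$ and $C[I^c,I]$ both have rank one. We use three known results.

\begin{result}[Tutte, Seymour; see {\cite[Chapters 6 and 12]{Ox}}]\label{splitter}
A non-binary matroid has the whirl $\mathcal W^2=U_{2,4}$ as a minor. If $M$ is $3$-connected and $\mathcal W^r$ is its largest whirl minor, then there is a chain of $3$-connected matroids from $\mathcal W^r$ to $M$, each a single-element deletion or contraction of the next.
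\end{result}

\begin{result}[Bixby and Cunningham \cite{BC}]\label{bc}
In a $3$-connected binary matroid with at least four elements, every element lies in at least two non-separating cocircuits.
\end{result}

\begin{result}[Loewy \cite{Lo}]\label{loewy}
Let $C,C'$ be matrices of order at least four over a field, with equal corresponding principal minors. If $C$ has no cut and no zero off-diagonal entry, then $C'$ is diagonally similar to $C$ or to $C^T$.
\end{result}

Let $(\beta_s)$ be a finite family of nonzero linear forms. A {\it quadratic field} on it is a family of linear forms $(\theta_s)$ such that $\sum c_s\beta_s=0$ implies $\sum c_s\theta_s\beta_s=0$. This is essentially a logarithmic derivation of degree two of the arrangement. Quadratic fields restrict to minors. If $s,t$ lie in a circuit $O$, then reducing $\sum_{u\in O}c_u(\theta_u-\theta_t)\beta_u=0$ modulo the other forms of $O$ gives
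\begin{equation}\label{circ}
\theta_s-\theta_t\in\la\beta_u:u\in O\setminus\{s,t\}\ra .
\end{equation}

\begin{lemma}\label{rigid}
If the matroid of $(\beta_s)$ is $3$-connected and non-binary, then all $\theta_s$ are equal.
\end{lemma}

\begin{proof}
Call a matroid rigid if the conclusion holds for all its representations. By \eqref{circ}, $U_{2,4}$ is rigid, and parallel elements have equal $\theta$. Let $M$ be $3$-connected with at least four elements. If $\theta_t=\theta$ for all $t\neq s$, then a circuit through $s$ gives $\theta_s=\theta$. So $M$ is rigid if $M\setminus s$ is.

If the simplification of $M/s$ is rigid, then $\theta_t=\theta+c_t\beta_s$ for $t\neq s$, with scalars $c_t$. These are constant on each circuit of $M\setminus s$, which is connected. So they are all equal, and again $M$ is rigid. Contracting a rim element of $\mathcal W^r$ and simplifying gives $\mathcal W^{r-1}$, so all whirls are rigid. Now apply Result \ref{splitter}.
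\end{proof}

The next lemma is the usual argument with atoms, as in \cite{Ha}.

\begin{lemma}\label{atom}
Let $\nu$ be a submodular function on the subsets of $G$, invariant under translation and complementation, with $\nu\geq\nu_0$ on proper nonempty subsets. Let $N$ be a subgroup, and let $I\ni0$ have least size among the subsets of $N$ with $2\leq|I|\leq n-2$ and $\nu(I)=\nu_0$. Then $I$ is a subgroup or $|I|=2$.
\end{lemma}

\begin{proof}
Suppose $g\in I$ and $I'=I+g\neq I$. Then $g\in I\cap I'$, and $I\cup I'\neq G$ because $N\neq G$ or $|I|\leq n/2$. Submodularity, applied to $I,I'$ and to $I,G\setminus I'$, gives $\nu(I\cap I')=\nu(I\setminus I')=\nu_0$. By minimality both sets are singletons.
\end{proof}

\section{Subspaces defining the same linear set}

For vectors in a two-dimensional space, $x\wedge y$ denotes the determinant.

\begin{definition}
Let $\Fq\subsetneq F\subseteq K$, and let $T_0\subseteq U\subseteq T_1$, where $T_0,T_1$ are $F$-subspaces with $\dim_FT_1/T_0=2$. Identify $T_1/T_0$ with $F^2$ in any $F$-linear way, and put $\overline U=U/T_0$. A {\it switch} replaces $U$ by the preimage in $T_1$ of a subspace $\overline W$, in one of the following situations.
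\begin{itemize}
\item[(A)] $\overline U=\{(x,x^{q^s}):x\in F\}$ and $\overline W=\{(x,x^{q^{s'}}):x\in F\}$, with $s,s'$ coprime to $[F:\Fq]$.
\item[(B)] $\overline U=\F_{q^a}\times\F_{q^b}$ and $\overline W=\F_{q^b}\times\F_{q^a}$, with $\gcd(a,b)=1$ and $F=\F_{q^{ab}}$.
\item[(C)] $Z_0\subsetneq\overline U\subseteq Z_1$, where $Z_0,Z_1$ are subspaces over a field $F_0$ with $\Fq\subseteq F_0\subsetneq F$, of dimensions $[F:F_0]-1$ and $[F:F_0]+1$. The form $\mathrm{Tr}_{F/F_0}(x\wedge y)$ makes $Z_0^\perp/Z_1^\perp$ the dual of $Z_1/Z_0$. Let $\iota:Z_1/Z_0\to Z_0^\perp/Z_1^\perp$ be the isomorphism given by a nonzero alternating form on $Z_1/Z_0$. Then $\overline W$ is the preimage of $\iota(\overline U/Z_0)$ in $Z_0^\perp$.
\end{itemize}
\end{definition}

For $F_0=\Fq$ and $\dim\overline U=[F:\Fq]$, type (C) is the familiar map $\overline U\mapsto\overline U^\perp$.

\begin{proposition}\label{switch}
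A switch does not change the linear set.
\end{proposition}

\begin{proof}
It suffices to show that $\overline U$ and $\overline W$ define the same subset of $\PG(1,F)$. In (A) both sets of slopes are the elements of norm one. In (B) both are $\F_{q^a}^*\F_{q^b}^*\cup\{0,\infty\}$.

In (C), let $P$ be a point, so that $P=P^\perp$. The image $\overline P$ of $P\cap Z_1$ in $Z_1/Z_0$ is the annihilator of the image of $P\cap Z_0^\perp$ in $Z_0^\perp/Z_1^\perp$. Put $z=\dim_{F_0}(P\cap Z_0)$ and $i=\dim_{F_0}\overline P$. Then $\dim_{F_0}(P\cap Z_1^\perp)=z+i-1$. If $i=1$, the second image is $\iota(\overline P)$, and $P$ has the same weight in $\overline U$ and $\overline W$. With $f=[F_0:\Fq]$ and $\rho=\dim_{\Fq}\overline U/Z_0>0$, the two weights are otherwise
\begin{equation}\label{wts}
fz+\rho,\ \ f(z+1)\quad(i=2),\qquad\qquad fz,\ \ f(z-1)+\rho\quad(i=0).
\end{equation}
All are positive, since $z\geq1$ when $i=0$.
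\end{proof}

We can now state our main results.

\begin{theorem}\label{thmA}
Let $L$ be an $\Fq$-linear set in $\PG(k-1,q^n)$ with maximum field of linearity $\F_{q^d}$. All $\F_{q^d}$-subspaces defining $L$ have the same dimension. An $\Fq$-subspace $U$ defines $L$ if and only if it has $\Fq$-codimension $c<d$ in one of them, and the least weight of a point of $L(U)$ is then $d-c$.
\end{theorem}

In particular, if $L(U)$ has no point of weight one, then $d>1$ and $L(U)=L(\F_{q^d}U)$. Replacing $q$ by $q^d$, it remains to treat the case $d=1$.

\begin{theorem}\label{thmB}
Suppose that $L(U)$ has maximum field of linearity $\Fq$. Then $L(W)=L(U)$ if and only if $\lambda W$ is obtained from $U$ by a sequence of switches, for some $\lambda\in K^*$. The number of switches needed is at most the number of prime factors of $n$, counted with multiplicity.
\end{theorem}

\section{A linear set determines its variety}\label{sec:var}

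\begin{proposition}\label{var}
If $L(U)=L(W)$, then $X(U)=X(W)$.
\end{proposition}

We may assume $k\geq2$. For a $K$-linear map $\ell:V\to\Bbbk$ and $j\in\Z$, let $\ell^{(j)}\in V_j^*$ be the linear extension of $v\mapsto\ell(v)^{q^j}$. Let $m=\dim U$, and let $\mathcal U$ be a set of representatives of the one-dimensional $\Fq$-subspaces of $U$. By Moore's formula, the determinant of $\ell^{(0)},\ldots,\ell^{(m-1)}$ on $E$ is a nonzero constant times $\prod_{u\in\mathcal U}\ell(u)$.

Fix $K$-linear maps $f,g:V\to\Bbbk$ whose $2k$ coordinates are algebraically independent over $K$, and put $\omega_j=f^{(j)}\wedge g^{(j)}$. The coordinates of $f\wedge g$ are linearly independent over $K$. So the $\omega_j$ with $j\equiv i\pmod n$ span $\bigwedge^2V_i^*$.

Suppose for now that $U$ has generic weight one, and put $t_j=f^{(j)}(e)/g^{(j)}(e)$. The differentials $dt_j$ are multiples of $\omega_j(e,\cdot)$, so they span the cotangent space of $\PG(E)$. As $\sigma(dt_j)=dt_{j+1}$, the first dependence among $dt_1,dt_2,\ldots$ propagates to all of them. Hence $dt_1,\ldots,dt_{m-1}$ is a basis. It follows that $t=(t_1,\ldots,t_{m-1})$ is a system of coordinates on $\PG(E)$, and that $e$ is proportional to the vector $\mathbf e(t)$ of maximal minors of the forms $f^{(j)}-t_jg^{(j)}$, $1\leq j<m$. This vector is {\it multi-affine}, that is, of degree at most one in each variable.

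For $1\leq l<m$, let $\Gamma_l$ be the locus where $t_{r+1}=t_r^q$ for $l\leq r\leq m-2$. A nonzero polynomial of degree less than $q$ in each variable does not vanish identically on the curve $\Gamma_1$, and hence not on any $\Gamma_l$. By the Pl\"ucker relation, the numerator of $\partial t_j/\partial t_i$ is, up to sign, the product of the multi-affine determinants $\det(f^{(j)},g^{(j)},\ldots)$ and $\det(f^{(i)},g^{(i)},\ldots)$. Here the dots stand for the forms $f^{(r)}-t_rg^{(r)}$ with $r\neq i$. Therefore:
\begin{itemize}
\item[$(*)$] No denominator $g^{(j)}(\mathbf e(t))$, and no nonzero $\partial t_j/\partial t_i$, vanishes identically on any $\Gamma_l$.
\end{itemize}

Parametrise $\Gamma_1$ by $t_j=\tau^{q^j}$, and put $\ell=f-\tau g$ and
\[
\epsilon=\sum_{u\in\mathcal U}u\otimes\ell(u)^{-1}.
\]
We use the standard fact that $\sum_{s\in S}\ell(s)^{q^j-1}=0$ for an $\Fq$-space $S$ with $0<j<\dim S$; the summand is a polynomial function of degree $j(q-1)$ on $S$. It gives $\ell^{(j)}(\epsilon)=0$ for $0<j<m$, while $\ell^{(0)}(\epsilon)=1$. Hence, up to a nonzero constant,
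\begin{equation}\label{eps}
\epsilon=\mathbf e(\tau^q,\ldots,\tau^{q^{m-1}})\Big/\prod_{u\in\mathcal U}\ell(u).
\end{equation}

\begin{lemma}\label{wt1}
If $U$ has generic weight one, then $L(U)$ has a point of weight one.
\end{lemma}

\begin{proof}
By $(*)$ and \eqref{eps}, $g^{(1)}(\epsilon)\neq0$. A point $Kv$ with $U\cap Kv=Sv$ contributes a multiple of $\sum_{s\in S}s^{q-1}$ to $g^{(1)}(\epsilon)$, and this is zero if $\dim S\geq2$.
\end{proof}

Now let $W$ also have generic weight one, with $L(W)=L(U)=L$. We mark the objects belonging to $W$ with a prime.

\begin{lemma}\label{curve}
We have $m=m'$, and $t_j=t_j'$ on $\Gamma_1$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
The slopes $c_P=f(v)/g(v)$ of the points $P=Kv$ of $L$ are distinct. Put $\Pi=\prod_{P\in L}(\tau-c_P)$. Then $\Pi\epsilon$ is a polynomial in $\tau$ of degree less than $|L|$, and its value at $c_P$ lies in $P\otimes\Bbbk$. Each $c_P$ is a root of $\prod\ell(u)$ of multiplicity $1+q+q^2+\cdots\equiv1\pmod q$. So \eqref{eps} shows that $\Pi\epsilon$ is a polynomial in $\tau^q$. The same holds for $\Pi\epsilon'$.

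Thus $\omega_j(\Pi\epsilon,\Pi\epsilon')$ has degree less than $2|L|/q\leq|L|$ as a polynomial in $\tau^q$, and it vanishes at every $c_P$. It is therefore zero, that is, $t_j=t_j'$ as functions of $\tau$. By Moore's formula, $m$ is the least positive $j$ with $t_j\neq\tau^{q^j}$. So $m=m'$.
\end{proof}

The polynomial $\omega_j(\mathbf e(t),\mathbf e'(t))$ has degree at most two in each variable. For $q\geq3$ it is therefore zero. The next lemma is needed only for $q=2$.

\begin{lemma}\label{release}
Let $l\leq m-2$. If $t_j=t_j'$ on $\Gamma_l$ for all $j$, then the same holds on $\Gamma_{l+1}$.
\end{lemma}

\begin{proof}
Parametrise $\Gamma_{l+1}$ by $t_1,\ldots,t_l$ and $\rho$, where $t_r=\rho^{q^{r-l}}$ for $r>l$. Put $y=t_l-\rho$, so that $\Gamma_l$ is given by $y=0$. Differentiating along $\Gamma_l$ shows that $t_j$ and $t_j'$ have the same partial derivatives in $t_1,\ldots,t_l$ there. By $(*)$, they depend on the same ones among these variables.

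If they do not depend on $t_l$, we are done. Otherwise they are M\"obius functions of $y$ which agree to first order at $0$. So
\begin{equation}\label{mob}
t_j'(y)=t_j\bigl(y/(1+cy)\bigr),\qquad c\in\Bbbk(\rho,t_1,\ldots,t_{l-1}),
\end{equation}
and we must show that $c=0$.

First, $c$ does not involve $t_1$. This is clear if $l=1$ or if $t_j$ does not depend on $t_1$. Otherwise write $t_j=(N_0+yN_1)/(D_0+yD_1)$ with coefficients affine in $t_1$. Here $N_0,D_0$ span the affine polynomials in $t_1$, and we may write $t_j'$ in the same way with the same $N_0,D_0$. By \eqref{mob}, $cN_0$ and $cD_0$ are then affine in $t_1$, which proves the claim.

Next apply $\sigma$ to the hypothesis and to $(*)$. We obtain the same statements in the {\it shifted} coordinates $t_2,\ldots,t_m$. Let $p\in\PG(E)$ and $p'\in\PG(E')$ have shifted coordinates $z_2,\ldots,z_m$, where $z_2,\ldots,z_l$ are generic and $z_r=\rho^{q^{r-l}}$ for $r>l$. Then $t_j(p)=t_j'(p')$ for all $j$. Call the value for $j=1$ $z_1$.

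In shifted coordinates $t_1$ depends on $t_m$, since $t_1,\ldots,t_{m-1}$ are independent. By the shifted $(*)$, the forms $f^{(r)}-z_rg^{(r)}$, $1\leq r<m$, have $p$ as their only common zero. So $p=\la\mathbf e(z)\ra$, and likewise $p'=\la\mathbf e'(z)\ra$, where $z=(z_1,\ldots,z_{m-1})\in\Gamma_{l+1}$. Hence $t_j(z)=t_j'(z)$. Moreover $z_l\neq\rho$; for $l=1$ this is Moore's formula.

Finally, $t_j$ is not constant on the line through $z$ on which only $t_l$ varies. Indeed, suppose that $l=1$, or that $t_1$ depends on $t_l$ in shifted coordinates. Then $\rho,z_1,\ldots,z_{l-1}$ are algebraically independent, and $(*)$ applies. In the remaining case the lines in the direction $t_l$ are the same in both coordinate systems, and the shifted $(*)$ applies.

Evaluating \eqref{mob} at $z$ now gives $y=y/(1+cy)$ with $y\neq0$. As $c$ involves only variables which remain generic, $c=0$.
\end{proof}

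\begin{proof}[Proof of Proposition \ref{var}]
By Lemma \ref{hat}, $U$ contains a subspace of generic weight one with the same variety and the same linear set, and so does $W$. We may therefore assume that both have generic weight one. Lemmas \ref{curve} and \ref{release} give $\omega_j(\mathbf e(t),\mathbf e'(t))=0$ for all $j$. So the components of these two generic vectors in each $V_i$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{var}, $X(U)$ and $d(U)$ depend only on $L$. If $U$ is $\F_{q^{d'}}$-linear, then $R$ splits along the cosets of $d'\Z/n\Z$, so $d'$ divides $d(U)$. Since $L=L(\widehat U)$, we get $d(U)=d$. Lemma \ref{hat} now gives all claims except the last.

Every point has weight at least $d-c$, since $U$ meets each $\F_{q^d}$-line of $\widehat U$ in at least this dimension. A subspace of codimension $d-c-1$ in $U$ has generic weight one. By Lemma \ref{wt1} it has a point of weight one, and this point has weight at most $d-c$ in $U$.
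\end{proof}

\section{The classification}\label{sec:class}

In this section $n\geq2$, and $L(U)=L(W)$ has maximum field of linearity $\Fq$. Thus $G$ is connected and $E$, $E'$ have the same variety $X$. A function is {\it constant} if it lies in $\Bbbk$.

\subsection{The multiplier}

Both $\PG(E)$ and $\PG(E')$ are birational to $X$ over $\Fq$. So $E'$ has a generic vector $e'=he$, where $h_0\in K(E)$ is homogeneous of degree zero and $h_i=\sigma^ih_0$. The ratios $h_i/h_j$ are uniquely determined, and
\[
H(U,W)=\{i\in G:h_i/h_0\text{ is constant}\}
\]
is a subgroup. We regard $\theta_i=dh_i/h_i$, and the components $\beta_i$ of a relation, as linear forms on $E$.

\begin{lemma}\label{mult}
\begin{itemize}
\item[(a)] $R'=h^{-1}R$, and $\sum\theta_i\beta_i=0$ for all $\beta\in R$.
\item[(b)] If $I$ is connected and the $\theta_i$, $i\in I$, are equal, then $h_i/h_j$ is constant for $i,j\in I$.
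\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $e'=he$ gives $E'=\{(h_i(y_i+\theta_i(y)e_i))_i:y\in E\}$, and so $R'=h^{-1}R$. Hence $\sum_i\beta_i(y)h_i(y)/h_i(e)=0$ for all $y\in E$. Substitute $e+\varepsilon y$ for $y$ and take the coefficient of $\varepsilon^2$ to obtain (a).

In (b), the same description gives $E'_I\subseteq h(e)E_I$. For a second generic vector $y$, the tuple $h(y)/h(e)$ therefore multiplies $y_I$ into $E_I$. By Lemma \ref{conn}, its entries on $I$ are equal.
\end{proof}

\begin{proposition}\label{step}
If $H(U,W)=0$, then one switch turns $U$ into a subspace $U^\flat$ with $H(U^\flat,W)\neq0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}, assuming Proposition \ref{step}]
One direction is Proposition \ref{switch}. For the other we use induction on $n$, the case $n=1$ being trivial. After at most one switch, $H(U,W)=b\Z/n\Z$ for a proper divisor $b$ of $n$. Put $F=\F_{q^b}$. The constant $h_b/h_0\in K$ has norm one over $F$. By Hilbert's Theorem 90 we may scale $W$ so that $h_b=h_0$.

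Now $e_Q$ and $e'_Q$ are proportional for each coset $Q$ of $b\Z/n\Z$. So $FU=FW$. Viewed inside this $F$-space, $U$ and $W$ have the same variety, and hence the same linear set. Its maximum field of linearity is again $\Fq$. Switches in $FU$ are switches in $V$, so induction applies.
\end{proof}

For the rest of the section we assume $H(U,W)=0$ and prove Proposition \ref{step}.

\subsection{The matroid of relations}

The spaces $B_i=\{\beta_i:\beta\in R\}$ have a common dimension $r\geq1$, and the linear relations between them are the elements of $R$. By Lemma \ref{mult}, $B_i\cap B_j=0$ for $i\neq j$. Choose one nonzero form in each $B_i$ if $r=1$, and $2r$ generic forms if $r\geq2$. Their matroid $M$ is simple and connected. Attaching $\theta_i$ to the forms of $B_i$ gives a quadratic field on it.

Put $B_I=\sum_{i\in I}B_i$ and $\nu(I)=\dim(B_I\cap B_{G\setminus I})$. Let $I\ni0$ have least size subject to $2\leq|I|\leq n-2$ and $\nu(I)=1$. If there is no such set, let $I=G$. Let $M_I$ be the matroid of the chosen forms of the $B_i$, $i\in I$, together with a form $*$ spanning $B_I\cap B_{G\setminus I}$ if $I\neq G$.

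If $I\neq G$, then $M_I$ is a minor of $M$. Indeed, take a circuit with elements on both sides, keep one of its elements outside $I$ to serve as $*$, and contract the set $S$ of its other elements outside $I$. Note that $\la S\ra\cap B_I=0$. If $I=G$, put $S=\emptyset$.

\begin{lemma}\label{binary}
Suppose that $r\geq2$ or that $M$ has no series pair. Then $M_I$ is $3$-connected and binary, with at least four elements. In particular, $r=1$ in all cases.
\end{lemma}

\begin{proof}
There are at least four elements, since $M$ is simple and, if $r=1$, has no series pair. The matroid $M_I$ is connected because $\nu\geq1$ on proper nonempty sets. Suppose that $(A,A')$ is a $2$-separation with $*\notin A$. Each $B_i$ is spanned by its forms in $A$ or by its forms in $A'$. The set $I_1$ of indices of the first kind has $\nu(I_1)\leq1$. For $r=1$ this contradicts the choice of $I$. For $r\geq2$ it forces $I_1\in\{\emptyset,I\}$, as $\nu(\{i\})=r$. Then one side is spanning and the other has rank at most one, although the forms are pairwise non-proportional. So $M_I$ is $3$-connected, and $I$ is connected.

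If $M_I$ were non-binary, Lemma \ref{rigid} would give $\theta_i-\theta_j\in\la S\ra$ for $i,j\in I$. By \eqref{circ} also $\theta_i-\theta_j\in B_I$. So $\theta_i=\theta_j$, contradicting Lemma \ref{mult}(b). Finally, $2r$ generic forms in dimension $r\geq2$ have a $U_{2,4}$-minor.
\end{proof}

Thus $M$ is a matroid on $G$. Its series classes are the cosets of a subgroup $N$. Put $Y=(E^\circ)_N$.

\begin{lemma}\label{dimY}
If $N=G$, then $\dim Y=n$. Otherwise $N$ is independent, $G\setminus N$ is connected, and $\dim Y=|N|+1$.
\end{lemma}

\begin{proof}
If $N=G$, then $M$ is a circuit, and we use \eqref{dims}. Otherwise let $A$ be a maximal proper connected subset containing a circuit. Every circuit meeting both $A$ and $G\setminus A$ contains $G\setminus A$, by maximality. Such a circuit exists, so $G\setminus A$ is independent and is a series class. By translation we may take it to be $N$. Now $\dim R^{G\setminus N}=\dim R-1$, and \eqref{dims} for $E$ and $E_{G\setminus N}$ gives $\dim Y$.
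\end{proof}

\begin{lemma}\label{cone}
If $(E^\circ)_{\{0\}}$ and $(E'^\circ)_{\{0\}}$ are two-dimensional, then we may assume that $k=2$.
\end{lemma}

\begin{proof}
Both spaces contain $B_0$ after extension of scalars. No nonzero constant form vanishes at $e_0$, so they coincide. Their annihilator is $E^{\{0\}}=E'^{\{0\}}$. Hence $U$ and $W$ contain a common $K$-subspace of codimension two in $V$. Factoring it out changes neither $E^\circ$, $R$ nor the ratios $h_i/h_j$, and switches in the quotient lift to $V$.
\end{proof}

\subsection{The case without series pairs}

Suppose $N=0$. By Lemmas \ref{dimY} and \ref{cone} we may assume $k=2$. Let $I$, $S$ and $M_I$ be as above. By Lemma \ref{atom}, $I$ is a subgroup, since $M$ has no series or parallel pairs.

If $I\neq G$, we temporarily pass to the minor $M_I$. Adjoin the points $\la e_s\ra$, $s\in S$, to $\Bbbk$, intersect $E$ and $E'$ with the conditions $y_s\in\la e_s\ra$, and project to the indices in $I\cup\{*\}$. The two resulting spaces have the same variety and have matroid $M_I$. For distinct $i,j\in I$, the ratio $h_i/h_j$ is a function on $X_I$. It stays non-constant, because $\la S\ra\cap B_I=0$.

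Let $J$ be a non-separating cocircuit of $M_I$; then $|J|\geq3$. Its complement is a connected hyperplane. By Lemma \ref{conn}, the vectors of $E$ supported on $J$ are the multiples of one constant vector $p=p_J$. Define $p'=p'_J\in E'$ likewise.

The birational map $\PG(E)\dashrightarrow\PG(E')$ sends the line $\la e,p\ra$ to $\la e',p'\ra$, since both are the fibre over the same point of $X_{J^c}$. Both lines project isomorphically to $V_j$ for each $j\in J$. So the map between them is induced by a linear map $\psi$ with $\psi(e)=e'$, and $\psi(y)_j=h_j(e)y_j$ for all $j\in J$. Writing $\psi(p)=\alpha e'+\gamma p'$, we get
\[
h_jp_j=\alpha h_je_j+\gamma p'_j\qquad(j\in J).
\]
If $\alpha=0$, the ratios of the $h_j$ are constant on $J$, which is impossible. So $p_j\wedge p_j'=\alpha\,e_j\wedge p'_j\neq0$. As $e$ is generic, the linear form
\[
z_J(y)=(y_j\wedge p'_j)/(p_j\wedge p'_j)
\]
on $E$ does not depend on $j\in J$.

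We have $z_J(p_J)=1$, and $z_J(p_{J'})=0$ for any other non-separating cocircuit $J'$, by choosing $j\in J\setminus J'$. So the $z_J$ are linearly independent. Since $\dim V_j=2$, each $j$ lies in at most two non-separating cocircuits. By Result \ref{bc} it lies in exactly two, say $J,J'$, and $V_j^*=\la z_J,z_{J'}\ra$. As $M_I$ is simple, two of these cocircuits share at most one element.

Suppose that $I\neq G$. The group $I$ acts on $M_I$, fixing $*$ and permuting the other elements transitively. The union of the two non-separating cocircuits through $*$ is invariant, so it is the whole ground set. There is a third non-separating cocircuit. It has at least three elements, and so meets one of the first two twice. This is a contradiction, and hence $I=G$.

Let $J_1,J_2$ be the non-separating cocircuits through $0$. For $g\in J_1$ we have $J_1-g\in\{J_1,J_2\}$. If $J_2$ were a translate of $J_1$, their common stabiliser would lie in $J_1\cap J_2=\{0\}$, giving $|J_1|\leq2$. So $J_1$ and $J_2$ are subgroups, and the non-separating cocircuits are their cosets. Also $J_1+J_2=G$, since $G$ is connected. Thus $J_1=a\Z/n\Z$ and $J_2=b\Z/n\Z$, with $n=ab$ and $\gcd(a,b)=1$.

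The $p_J$ form a basis of $E$. Those belonging to the cosets of $J_1$ span an $a$-dimensional space that is stable under $\sigma$ and under $\F_{q^a}$, and similarly for $J_2$. Hence
\[
U=\F_{q^a}v_1\oplus\F_{q^b}v_2,\qquad\text{and likewise}\qquad W=\F_{q^a}w_1\oplus\F_{q^b}w_2 .
\]
In $V_0$, the kernel of $z_{J_1}$ contains the components of both $p'_{J_1}$ and $p_{J_2}$. So $w_1\in Kv_2$, and similarly $w_2\in Kv_1$. Finally, $W$ contains some $\lambda(v_1+v_2)\neq0$. Therefore $W=\lambda(\F_{q^b}v_1\oplus\F_{q^a}v_2)$, and a switch of type (B) proves Proposition \ref{step}.

\subsection{The case of a non-trivial series class}

Suppose $N\neq0$. The function $\delta(A)=\dim E_A-\dim E^A$ is submodular and invariant under translation and complementation. It is at least $2$ on proper nonempty subsets of $G$, because $\dim X<\dim X_A+\dim X_{G\setminus A}$ for these.

If $N=G$, put $N^+=N$. Otherwise put $N^+=N\cup\{*\}$ and $V_*=E_N/E^N$, and let $e_*$ be the image of $e_N$ in $V_*$. For each $i\in N^+$, the vectors of $V_i$ are linear forms on $Y$. Since $\dim Y=|N^+|$, taking their determinant gives a multilinear form $\Delta$ on $\prod_{i\in N^+}V_i$.

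\begin{lemma}\label{Delta}
The form $\Delta$ is irreducible. We can identify $V_*$ with $V'_*$, uniquely up to a scalar, so that $\Delta'$ is a multiple of $\Delta$.
\end{lemma}

\begin{proof}
We treat $N\neq G$; for $N=G$, omit $e_*$ and take $X$ itself as the fibre. The generic fibre of $X\to X_{G\setminus N}$ is an irreducible hypersurface in $\prod_{i\in N}\PG(V_i)$. Its conormal vector is $\beta_N$, for any relation $\beta$ with $\beta_N\neq0$. All components of $\beta_N$ are nonzero, so the equation of the fibre involves every factor.

Since $G\setminus N$ is connected, $\la e_*\ra$ is constant along the fibre. Since $w=1$, the only dependence between the forms $e_i$ on $Y$ is $\sum_{i\in N}e_i=e_*$. Their common kernel is $\la\beta_N\ra$. So $\Delta(\cdot,e_*)$ vanishes on the fibre, with differential a nonzero multiple of $\beta_N$. Being multilinear, it is the irreducible equation of the fibre.

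The map $\xi\mapsto\Delta(\cdot,\xi)$ is injective on $V_*$. Indeed, if $\xi$ is in its kernel, then $\xi$ annihilates $\beta_N$ and its derivatives. These span $Y$ by \eqref{der}, because $N$ is independent. The image of this map is the span of the equations of the general fibres, which depends only on $X$. This gives the identification. Finally, a factorisation of $\Delta$ would have a factor involving only $\xi$, which contradicts injectivity because $\dim V_*=\delta(N)\geq2$.
\end{proof}

Normalise so that $\Delta=\Delta'$. Choose generic $a_i,b_i\in V_i$ for $i\in N^+$. Let $(y^{(j)})$ be the basis of $Y$ dual to the $a_j$, and put $c_{ij}=y^{(j)}(b_i)$. The principal minor of $C=(c_{ij})$ on a set $A$ is $\Delta(b_A,a_{A^c})/\Delta(a)$. So $C$ and $C'$ have the same principal minors.

For $i\neq j$ we have $c_{ij}c_{ji}\neq0$. Otherwise $\Delta$ would have rank one as a bilinear form on $V_i\times V_j$, and would factor by Gauss's lemma. As $c_{ij}$ is a linear form in $b_i$, the minors of order two give
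\[
c'_{ij}=\mu_{ij}c_{ij},\qquad \mu_{ij}\mu_{ji}=1,\qquad\mu_{ij}\in\Bbbk(a).
\]
The vector $\Delta(a)y^{(j)}$ does not involve $a_j$. So $\mu_{ij}$ involves neither $a_j$ nor $a_i$. For distinct $i,j,l$ put
\[
\mu_{ijl}=\mu_{ij}\mu_{jl}\mu_{li},\qquad \kappa_{ijl}=\frac{c_{il}c_{lj}c_{ji}}{c_{ij}c_{jl}c_{li}} .
\]
The minors of order three give $\mu_{ijl}\in\{1,\kappa_{ijl}\}$.

\begin{lemma}\label{twist}
For distinct $i,i'\in N$ there is a $j$ with $\mu_{ii'j}\neq1$.
\end{lemma}

\begin{proof}
Otherwise $\mu_{ii'}=\mu_{ij}/\mu_{i'j}$ for all $j$, so $\mu_{ii'}$ involves none of the $a_j$ and is constant. Take $j=*$ if $N\neq G$. If $N=G$, take any $j\neq i,i'$; here $n\geq3$ since $M$ is simple. The points $\la e_l\ra$, $l\in N^+\setminus\{j\}$, are generic. Substituting $a_l=e_l$ turns $\Delta(a)y^{(j)}$ and $\Delta(a)y'^{(j)}$ into multiples of $\beta_N$ and $h^{-1}\beta_N$. So $h_{i'}/h_i=\mu_{ii'}$ is constant, a contradiction.
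\end{proof}

Let $A\subseteq N$ with $|A|,|N^+\setminus A|\geq2$. We have $\delta(A)=\dim Y_A-\dim Y^A$, where $Y_A=(E^\circ)_A$ and $Y^A=(E^\circ)^A$. This is the sum of the ranks of the two off-diagonal blocks, with each entry $c_{ij}$ regarded as an element of $V_i^*$. As the $b_i$ are generic, $A$ is a cut of $C$ if and only if $\delta(A)=2$.

From now on, let $I\ni0$ be a cut of least size contained in $N$, or let $I=N$ if $C$ has no cut. By Lemma \ref{atom}, $I$ is a subgroup or $I=\{0,s\}$. If $I$ is a cut, the rank conditions show that
\begin{equation}\label{kap}
\kappa_{ii'j}\text{ is independent of }j,\quad\text{and}\quad\kappa_{ijj'}\text{ is independent of }i\qquad(i,i'\in I,\ j,j'\notin I).
\end{equation}

The {\it blocks} are the sets $I\cup\{j\}$ with $j\in N^+\setminus I$; if $I=G$, the only block is $G$. The principal submatrix of $C$ on a block has no cut. Indeed, the side of such a cut avoiding $j$ would be a cut of $C$ smaller than $I$. By Result \ref{loewy}, or directly for blocks of size three, each block is {\it straight} ($\mu=1$ on all its triples) or {\it reversed} ($\mu=\kappa$ on all its triples). We use the same words for $j$.

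By Lemma \ref{twist} some block is reversed. There $\kappa_{ijl}$ does not involve $b$, so $c_{ij}$ and $c_{il}$ are proportional linear forms in $b_i$. Hence, for $i\in I$, all off-diagonal entries in row $i$ of $C$ and of $C'$ are proportional. So $Y_{\{i\}}$ and $Y'_{\{i\}}$ have dimension two, and by Lemma \ref{cone} we may assume $k=2$. If $I=N\neq G$, the same argument gives $\dim V_*=2$. Thus $\delta(I)=2$ whenever $I\neq G$.

\begin{lemma}
If $I$ is not a subgroup, then Proposition \ref{step} holds with a switch of type (A).
\end{lemma}

\begin{proof}
Here $I=\{0,s\}$ is a cut and $2s\neq0$. As $\dim Y^I=1$, there are independent or proportional nonzero $K$-linear forms $f,g$ on $V$ with $g^{(0)}=f^{(s)}$ on $E$.

Suppose that $f$ and $g$ are proportional. Then one linear form on $E$ factors through each of $V_0,V_s,V_{2s}$. Scale $a_0,a_s,a_{2s}$ so that it takes the value $1$ on them. For $i,j\in\{0,s,2s\}$ the vector $y^{(i)}-y^{(j)}$ is then supported on $\{i,j\}$, so $c_{li}=c_{lj}$ for the third index $l$. This gives $\kappa_{0,s,2s}=1$. By \eqref{kap}, $\mu_{0sj}=1$ for all $j$, contradicting Lemma \ref{twist}.

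So $f,g$ are coordinates on $V$. The subgroup $A=\la s\ra$ of $N$ has $\dim E_A\leq|A|$, so it is dependent in $M$. By Lemma \ref{dimY}, $N=G$. Then $M$ is a circuit, $A=G$, and $\dim U=n$. Therefore $U=\{(x,x^{q^s}):x\in K\}$, and $X$ has equation $\prod t_i=1$, where $t_i=g^{(i)}/f^{(i)}$.

Write $W=\{(x,\varphi(x)):x\in K\}$, and let $\mathcal D$ be the Dickson matrix of $\varphi$. Then $\det(\mathrm{diag}(t_i)-\mathcal D)=\prod t_i-1$. So $\mathcal D$ is nonsingular and all its proper principal minors vanish. A shortest directed cycle of nonzero entries has no chord, and so gives a nonzero principal minor. It therefore has length $n$, and $\mathcal D$ has no other nonzero entries. Hence $\varphi(x)=cx^{q^{s'}}$, with $\gcd(s',n)=1$ and $c$ of norm one. Thus $W$ is a scalar multiple of $\{(x,x^{q^{s'}}):x\in K\}$.
\end{proof}

\begin{lemma}
If $I$ is a subgroup, then every block is reversed.
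\end{lemma}

\begin{proof}
Suppose that $j$ is straight and $j'$ is reversed, with $j\neq j'$. Then $I$ is a cut. For distinct $i,i'\in I$ we have $\kappa_{ii'j'}\neq1$, as otherwise \eqref{kap} and the straight block would contradict Lemma \ref{twist}. Also
\[
\mu_{ijj'}/\mu_{i'jj'}=\mu_{ii'j'}/\mu_{ii'j}=\kappa_{ii'j'}.
\]
So $i\mapsto\mu_{ijj'}$ is injective on $I$. By \eqref{kap} it takes values in $\{1,\kappa_{0jj'}\}$. Hence $I=\{0,s\}$ with $2s=0$, and $\kappa_{0sj'}=\kappa_{0jj'}^{\pm1}$.

Extend $\sigma^s$ so that it maps $a_i,b_i$ to $a_{i+s},b_{i+s}$, where $*+s=*$. It translates the indices of $\kappa_{ijl}$ and $\mu_{ijl}$ by $s$; the scalar ambiguity in Lemma \ref{Delta} does not affect these. Thus $j+s$ is straight, and $j'\neq j+s$. The cosets of $I$ in $N$ are cuts, so \eqref{kap} shows that $\sigma^s$ fixes $\kappa_{0jj'}$ and inverts $\kappa_{0sj'}$. Therefore $\kappa_{0sj'}=\pm1$.

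On the hypersurface $\Delta(a)=0$, the polynomial matrix $\Delta(a)C$ has rank one. Its off-diagonal entries do not vanish there, since each omits one of the $a_l$ and $\Delta$ is irreducible. So a constant $\kappa_{0sj'}$ must equal $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
The remaining case is that $k=2$, $I$ is a nonzero subgroup, and every block is reversed. Let $F_0$ be the subfield of $K$ corresponding to $I$, so that $[K:F_0]=|I|$. On $V_I$, let $\perp$ refer to $\sum_{i\in I}y_i\wedge\tilde y_i$, which extends $\mathrm{Tr}_{K/F_0}(y\wedge\tilde y)$.

If $I=G$, then $\dim U=n$, and we put $U^\flat=U^\perp$. Otherwise let $Z_1=F_0U$, and let $Z_0$ be the largest $F_0$-subspace of $U$. Then $Z_1\otimes_{F_0}\Bbbk=E_I$ and $Z_0\otimes_{F_0}\Bbbk=E^I$. Their dimensions are $|I|+1$ and $|I|-1$, since $\dim Y^I=|I|-1$ and $\dim Y_I=|I|+1$. Let $U^\flat$ be the result of the corresponding switch of type (C). In both cases $E^\flat_I\subseteq(E^I)^\perp$.

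Use evaluation at $a_i,b_i$ as coordinates on $V_i^*$. Let $\mathbf p$ span the columns of $C[I,I^c]$, with $\mathbf p=0$ if $I=G$. Then
\[
Y_I=\{(u,\,C[I,I]u+\zeta\mathbf p)\},
\]
where $u$ and the scalar $\zeta$ are arbitrary. Since all blocks are reversed, there is a diagonal matrix $D$ such that $C'[I,I]=DC[I,I]^TD^{-1}$ and the rows of $C'[I^c,I]$ are multiples of $\mathbf p^TD^{-1}$. (The first condition determines $D$ up to a scalar, so one $D$ serves all blocks.) Hence
\[
Y'^I=D\{(v,\,C[I,I]^Tv):\mathbf p^Tv=0\}.
\]
The space following $D$ is the orthogonal complement of $Y_I$ for the standard alternating form in these coordinates. Now $Y'^I$ is the annihilator of $E'_I$, and $Y_I$ is the annihilator of $E^I$. So $E'_I=t\,(E^I)^\perp$ for a tuple $t$ of nonzero scalars in $\Bbbk(a,b)$.

By Propositions \ref{switch} and \ref{var}, $X(U^\flat)=X$. Take a point of $X$ that is generic over $\Bbbk(a,b)$, and vectors $e^\flat\in E^\flat$, $e'\in E'$ above it. Then $te^\flat_I$ and $e'_I$ lie in $E'_I$, above the same generic point of $X_I$. The space $E'_I$ has generic weight one: either $I=G$, or $\dim E'_I=|I|+1$ and $I$ is independent. So $te^\flat_I$ and $e'_I$ are proportional, and $I\subseteq H(U^\flat,W)$.
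\end{proof}

This completes the proof of Theorem \ref{thmB}.

\section{Applications to linear sets and rank-metric codes}\label{sec:codes}

\subsection{Uniqueness and weights}

\begin{corollary}\label{unique}
Suppose $L(U)=L(W)$. Then $W=\lambda U$ for some $\lambda\in K^*$ in each of the following cases:
\begin{itemize}
\item[(a)] $k\geq3$ and $L(U)$ is scattered;
\item[(b)] $n$ is prime and $U$ has rank less than $(k-1)n$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $d>1$, then by Theorem \ref{thmA} $U$ meets a two-dimensional $\F_{q^d}$-subspace of $\widehat U$ in dimension at least $d+1$. Since $(q^{d+1}-1)/(q-1)>q^d+1$, some point then has weight at least two. So $d=1$. A switch would need $\dim_FT_0\geq k-2\geq1$, which again gives a point of weight at least two.

(b) Here $L(U)$ is not the whole space, so $d=1$. A switch would have $F=K$ and $\dim\overline U\geq n$, so $U$ would have rank at least $(k-1)n$.
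\end{proof}

The next corollary includes rank $(k-1)n$, for which equality of the weights of points is due to Pepe \cite{Pe}.

\begin{corollary}\label{weights}
Suppose that $L(U)=L(W)$ and that both ranks are multiples of $n$. Then $U$ and $W$ are subspaces over the maximum field of linearity. Over that field they differ by a scalar and switches of types (A) and (C). Every $K$-subspace of $V$ has the same weight in $U$ and $W$.
\end{corollary}

\begin{proof}
In Theorem \ref{thmA} the codimension $c<d$ is a multiple of $d$, hence zero. So we may assume $d=1$. In any switch, $[F:\Fq]$ divides $\dim\overline U$. This excludes (B), and forces $\rho=f$ in \eqref{wts}. Thus every $F$-subspace of $F^2$ has the same weight in $\overline U$ and $\overline W$. The weight of a $K$-subspace $P$ in $U$ is $\dim(P\cap T_0)$ plus the weight in $\overline U$ of the image of $P\cap T_1$, and similarly for $W$.
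\end{proof}

\begin{remark}
For other ranks, a linear set need not determine its weight distribution, even if its maximum field of linearity is $\Fq$. Let $n=9$, $F_0=\F_{q^3}$, $K=F_0(\alpha)$, $T=F_0+F_0\alpha$ and $U=T\times(\Fq+\Fq\alpha)$. Theorem \ref{thmA} gives $d=1$. The switch of type (C) with $Z_0=T\times0$ and $Z_1=T\times T$ produces a product $W$ of two subspaces of $K$ of dimensions $5$ and $3$. The largest weight of a point is $6$ in $U$ and $5$ in $W$.
\end{remark}

\subsection{Codes with the same linear set}

Let $\C=\la f_1,\ldots,f_k\ra_K$ be a $k$-dimensional space of $\Fq$-linear maps of $K$ with no common nonzero root, and let $U_\C=\{(f_1(x),\ldots,f_k(x)):x\in K\}$. In the notation of \cite{SV}, $\Omega(\C)$ is the corresponding subspace of $\PG(n-1,q^n)$ and $\Sigma$ is the subgeometry of maps of rank one. We have $L(U_\C)\cong\Sigma/\Omega(\C)^\perp$ by \cite[Theorem 3.4]{SV}. Two such codes are equivalent if and only if their subspaces are $\Gamma\mathrm L(k,q^n)$-equivalent \cite[Proposition 3.5]{SV}. The weight of the hyperplane $\sum a_iX_i=0$ is $n-\mathrm{rank}(\sum a_if_i)$ by \cite[Proposition 4.2]{SV}. Corollaries \ref{unique} and \ref{weights} therefore give the following.

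\begin{theorem}
The linear sets $\Sigma/\Omega(\C)^\perp$ and $\Sigma/\Omega(\C')^\perp$ are $\mathrm P\Gamma\mathrm L(k,q^n)$-equivalent if and only if $U_{\C'}$ is $\Gamma\mathrm L(k,q^n)$-equivalent to a subspace obtained from $U_\C$ by switches of types (A) and (C) over the maximum field of linearity. In that case $\C$ and $\C'$ have the same rank distribution. If moreover $k\geq3$, and either $n$ is prime or $L(U_\C)$ is scattered, then $\C$ and $\C'$ are equivalent.
\end{theorem}

\begin{remark}
Inequivalent codes with the same linear set exist for every $k\geq3$ and every $q$. Following the construction of generalised pseudoregulus type in \cite{Pe}, let $n=5(k-1)$, $F=\F_{q^5}$ and
\[
U_s=\{(x,x^{q^s}):x\in F\}\times F^{k-2}\subseteq K^k,\qquad s=1,2.
\]
These subspaces have rank $n$ and differ by a switch of type (A). An equivalence between them would preserve their $F$-span and their largest $F$-subspace. It would thus induce an equivalence between $\{(x,x^q)\}$ and $\{(x,x^{q^2})\}$ in $F^2$, and there is none \cite{CZ}.
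\end{remark}

\end{document}
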